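\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}{Definition}

\newcommand{\oi}{\mathcal{O}}
\newcommand{\boi}{\partial\mathcal{O}}
\newcommand{\ideal}{\mathfrak{a}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\spn}{span}

\title[Border basis detection]{A short proof that border basis detection is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Border basis detection (BBD) asks whether a given set of polynomials is, for some order ideal, a border basis of the ideal it generates. Ananth and Dukkipati (2010) proved that BBD is NP-complete, using a combinatorial characterization of borders and a reduction to polynomials of degree eight. We give a short, self-contained proof that needs neither. For membership in NP, the order ideal itself is the certificate. For hardness, we reduce 3-SAT directly to instances of degree three, which is the least possible degree unless $\mathrm{P}=\mathrm{NP}$.
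\end{abstract}

\maketitle

\section{Introduction}

\noindent A border basis describes a zero-dimensional ideal by means of a set of terms that is closed under division and forms a basis of the quotient ring. This set, the order ideal, plays the role that a term order plays for Gr\"obner bases. The theory grew out of work on polynomial systems by Auzinger and Stetter~\cite{AS} and Mourrain~\cite{Mou}, and was developed further by Kehrein and Kreuzer~\cite{KK}. See~\cite{Rob} for a recent survey. Braun and Pokutta~\cite{BP} proved that it is NP-hard to find an order ideal of maximum weight among those that support a border basis of a given ideal.

Gritzmann and Sturmfels~\cite{GS} studied how to detect whether given polynomials form a Gr\"obner basis for some term order, a problem that Sturmfels and Wiegelmann~\cite{SW} proved NP-hard. Ananth and Dukkipati~\cite{AD} posed the analogous problem for border bases, BBD, and proved it NP-complete (see also~\cite{AD2}). Theirs is the only earlier proof we know of, and our comparisons refer to its arXiv version. We simplify both halves of it.

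\begin{itemize}
\item \emph{Membership in NP.} The certificate in~\cite{AD} is the border. Verifying it requires a theorem that characterizes borders by three combinatorial conditions. We observe that, with at least two indeterminates, each term of an order ideal is the gcd of two border terms. The order ideal is therefore small enough to be written down, and no characterization is needed.

\item \emph{Hardness.} The reduction in~\cite{AD} starts from 3-SAT with bounded occurrences and builds gadgets in degrees seven and eight. A series of counting lemmas controls how the gadgets interact, and a case analysis of S-polynomials finishes the proof. We start from unrestricted 3-SAT and use only quadrics and cubic terms. The counting is replaced by the fact that two of any three truth values are equal, and the S-polynomials by a change of basis in degree two.
\end{itemize}

From~\cite{AD} we keep the underlying mechanism: a trinomial for each clause selects a literal, all terms of the top degree are forced into the border, and an inconsistent selection leaves one of these terms without a predecessor in the order ideal. Ideals that contain all cubic terms, with quadratic terms standing for the edges of a graph, appear in the hardness proof of~\cite{BP}. Working with occurrences of literals and their complementary pairs goes back to Karp's reduction of satisfiability to the clique problem~\cite{Karp}.

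Section~\ref{borderbases} recalls border bases. Section~\ref{result} shows that BBD is in NP, gives the reduction and proves it correct. The only result used without proof is the NP-completeness of 3-SAT.

\section{Border Bases}
\label{borderbases}

\noindent Let $\mathbb{F}$ be a field and $P=\mathbb{F}[x_1,\ldots,x_n]$ with $n\geq 1$. A \emph{term} is a product $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ with nonnegative integer exponents. We write $\TT_d$ and $\TT_{\leq d}$ for the sets of terms of degree $d$ and of degree at most $d$. All spans are taken over $\mathbb{F}$.

\begin{mydef}
An order ideal is a finite, non-empty set $\oi$ of terms that contains every term dividing one of its members. Its border is
\[
\boi=(x_1\oi\cup\cdots\cup x_n\oi)\setminus\oi .
\]
\end{mydef}

\begin{mydef}
Let $\oi$ be an order ideal and $V=\spn\oi$. An $\oi$-border prebasis is a set $G=\{g_b : b\in\boi\}$ with $b-g_b\in V$ for every $b$. It is an $\oi$-border basis (of the ideal $\ideal=\langle G\rangle$) if the residue classes of the terms in $\oi$ form a basis of $P/\ideal$, that is, if $P=V\oplus\ideal$.
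\end{mydef}

\noindent Thus each member of a prebasis has exactly one term outside $\oi$, this term has coefficient $1$, and the resulting map is a bijection $G\to\boi$.

Given a prebasis $G$, define a linear map $\pi\colon\spn(\oi\cup\boi)\to V$ by $\pi(t)=t$ for $t\in\oi$ and $\pi(b)=b-g_b$ for $b\in\boi$. Note that $\pi(g_b)=0$. The \emph{formal multiplication maps} of $G$ are
\[
M_i\colon V\to V,\qquad M_i(v)=\pi(x_iv)\qquad(1\leq i\leq n).
\]
The following criterion is due to Mourrain~\cite{Mou}; see also~\cite{KK,Rob}. We need it only for membership in NP, where it takes the place of the Buchberger criterion quoted in~\cite{AD}. We include the standard proof for completeness.

\begin{theorem}
\label{commute}
An $\oi$-border prebasis $G$ is an $\oi$-border basis if and only if $M_1,\ldots,M_n$ commute pairwise.
\end{theorem}

\begin{proof}
Let $\ideal=\langle G\rangle$. We have $M_i(v)\equiv x_iv\pmod{\ideal}$ for $v\in V$. So the subspace $V+\ideal$, which contains $1$, is closed under multiplication by each $x_i$, and hence equals $P$. Therefore $G$ is a border basis exactly when $V\cap\ideal=0$. In that case the maps commute, because $(M_iM_j-M_jM_i)(v)\in V\cap\ideal$.

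Conversely, if the maps commute, define the linear map $\varphi\colon P\to V$ by $\varphi(f)=f(M_1,\ldots,M_n)(1)$. Its kernel is an ideal. By induction on the degree, $\varphi$ agrees with $\pi$ on $\oi\cup\boi$: we have $\varphi(1)=1$, and any other term of this set is $x_is$ with $s\in\oi$, so that $\varphi(x_is)=M_i(\varphi(s))=M_i(s)=\pi(x_is)$. Hence $\varphi$ is the identity on $V$ and vanishes on $G$, and so on $\ideal$. It follows that $V\cap\ideal=0$.
\end{proof}

\section{Result}
\label{result}

\noindent The problem BBD is the following.

\begin{quote}
Given a finite set $\cF\subset\mathbb{F}[x_1,\ldots,x_n]$, is there an order ideal $\oi$ for which $\cF$ is an $\oi$-border basis of $\langle\cF\rangle$?
\end{quote}

\noindent As in~\cite{AD}, the number $n$ is part of the input, and a polynomial is given sparsely, by its nonzero coefficients and their exponent vectors. Exponents may be written in binary. For membership in NP we make the usual assumption, implicit in~\cite{AD}, that matrix arithmetic over $\mathbb{F}$ takes polynomial time, as it does over $\mathbb{Q}$ and over finite fields. The reduction works over every field.

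\subsection{BBD is in NP}

We first show that an order ideal cannot be much larger than its border.

\begin{lemma}
\label{gcd}
If $n\geq 2$, every term of an order ideal $\oi$ is the greatest common divisor of two terms of $\boi$. In particular, $|\oi|\leq|\boi|^2$.
\end{lemma}

\begin{proof}
Let $t\in\oi$. Since $\oi$ is finite, there are least integers $p,q\geq 1$ with $tx_1^p\notin\oi$ and $tx_2^q\notin\oi$. Both terms lie in $\boi$, and their gcd is $t$.
\end{proof}

\begin{theorem}
\label{innp}
The problem BBD belongs to NP.
\end{theorem}

\begin{proof}
For $n=1$ the order ideals are the sets $\{1,x_1,\ldots,x_1^{d-1}\}$ with $d\geq1$. So the answer is yes exactly when $\cF$ consists of one monic polynomial of positive degree, which is checked directly.

For $n\geq 2$ the certificate is $\oi$. If $\cF$ is an $\oi$-border basis, then $|\boi|=|\cF|$ and all border terms occur in $\cF$. By Lemma~\ref{gcd}, $\oi$ has at most $|\cF|^2$ terms, and each of their exponents occurs in the input. So the certificate has polynomial size.

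The verifier checks that $1\in\oi$, and that $t/x_i\in\oi$ whenever $t\in\oi$ and $x_i\mid t$. It lists the at most $n|\oi|$ terms of $\boi$ and checks from the definition that $\cF$ is an $\oi$-border prebasis. Finally it checks that the matrices of $M_1,\ldots,M_n$ in the basis $\oi$ commute. These are $|\oi|\times|\oi|$ matrices whose entries are $0$, $1$ or negatives of input coefficients. Every step takes polynomial time, and by Theorem~\ref{commute} all checks succeed exactly when $\oi$ is an order ideal and $\cF$ is an $\oi$-border basis.
\end{proof}

\subsection{Reduction}

An instance of 3-SAT is a formula $\cI=C_1\wedge\cdots\wedge C_m$ in which each clause $C_j=\ell_{j1}\vee\ell_{j2}\vee\ell_{j3}$ has three literals. Deciding whether such a formula is satisfiable is NP-complete~\cite{Cook,Karp}.

Take one indeterminate $x_{jk}$ for each position $(j,k)$, and call $\ell_{jk}$ its \emph{label}. Take one more indeterminate $z$, and let $P$ be the polynomial ring in these $3m+1$ indeterminates. Define
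\begin{align*}
F_c&=\{\,z(x_{j1}+x_{j2}+x_{j3}) : 1\leq j\leq m\,\},\\
F_{\neg}&=\{\,x_{jk}\,x_{j'k'} : \ell_{jk}\text{ is the negation of }\ell_{j'k'}\,\},\\
\cF&=F_c\cup F_{\neg}\cup\TT_3 .
\end{align*}
The set $\cF$ consists of $O(m^3)$ polynomials and can be written down in polynomial time.

\subsection{Correctness of reduction}

\begin{theorem}
\label{correct}
The formula $\cI$ is satisfiable if and only if there is an order ideal $\oi$ for which $\cF$ is an $\oi$-border basis.
\end{theorem}

\begin{proof}
Let $\cF$ be an $\oi$-border basis. Every member of $\cF$ has a term in $\boi$. Hence $F_{\neg}\cup\TT_3\subseteq\boi$, and for each $j$ there is $y_j\in\{x_{j1},x_{j2},x_{j3}\}$ with $zy_j\in\boi$. Suppose that some $y_i$ and $y_j$ have complementary labels. Then all three quadratic divisors
\[
zy_i,\qquad zy_j,\qquad y_iy_j
\]
of $zy_iy_j$ lie in $\boi$, so none lies in $\oi$. This contradicts $zy_iy_j\in\boi$. Hence the labels of $y_1,\ldots,y_m$ can all be made true at once, and $\cI$ is satisfiable.

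Conversely, fix a satisfying assignment. Give each $x_{jk}$ the truth value of its label, and give $z$ the value false. For each $j$ choose a true $y_j\in\{x_{j1},x_{j2},x_{j3}\}$, and put
\[
S=\{zy_1,\ldots,zy_m\}\cup F_{\neg},\qquad \oi=\TT_{\leq 2}\setminus S .
\]
Since $\TT_{\leq1}\subseteq\oi\subseteq\TT_{\leq 2}$, the set $\oi$ is an order ideal and $S\subseteq\boi\subseteq S\cup\TT_3$.

\medskip
\noindent\textbf{Claim.} $\boi=S\cup\TT_3$.

\noindent\textit{Proof.} Every term of $S$ is the product of a true and a false indeterminate. Among the three factors of a cubic term, counted with multiplicity, two have the same truth value. Their product lies in $\oi$, so the cubic term lies in $\boi$.

\medskip
\noindent\textbf{Claim.} $\cF$ is an $\oi$-border basis.

\noindent\textit{Proof.} The quadrics in $Q=F_c\cup F_{\neg}$ correspond bijectively to the terms of $S$: each is its own term of $S$ plus a (possibly empty) sum of terms of $\oi$. With the first claim, this shows that $\cF=Q\cup\TT_3$ is an $\oi$-border prebasis. It also shows that $\oi\cup Q$, like $\oi\cup S$, is a basis of $\spn\TT_{\leq2}$. Let $W=\langle\TT_3\rangle$, the span of all terms of degree at least three. An indeterminate times a quadric lies in $W$, so $\langle\cF\rangle=\spn Q\oplus W$. Therefore
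\[
P=\spn\oi\oplus\spn Q\oplus W=\spn\oi\oplus\langle\cF\rangle .\qedhere
\]
\end{proof}

\noindent Theorems~\ref{innp} and~\ref{correct} together give the theorem of Ananth and Dukkipati, with degree three in place of eight.

\begin{theorem}
BBD is NP-complete. It remains so when every input polynomial is homogeneous of degree two or three and is a sum of at most three terms, each with coefficient $1$. \qed
\end{theorem}

\section{Conclusion}

We have proved that BBD is NP-complete already in degree three. The degree cannot be lowered further unless $\mathrm{P}=\mathrm{NP}$. Indeed, let $\cF$ be an $\oi$-border basis whose members have degree at most two. Multiplying a term of largest degree in $\oi$ by $x_1$ gives a border term, so $\oi\subseteq\TT_{\leq1}$. Then $x_i\in\oi$ if and only if $x_i^2\in\boi$, which holds if and only if $x_i^2$ occurs in $\cF$. An input of degree at most two thus determines a single candidate for $\oi$, and the verifier of Theorem~\ref{innp} tests it in polynomial time.

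\end{document}
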